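# The non-archimedean corona conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a complete algebraically closed non-archimedean field. We prove that the open unit disk is dense in the whole Berkovich spectrum of its algebra of bounded analytic functions. This is the density conjecture of Escassut and Maïnetti. We prove the same for polydisks of every dimension, for arbitrary planar domains and their products, and for analytic polyhedra. It fails for a Stein domain in $K^2$. The main tool is a sup-norm division theorem of Skoda type with the optimal exponent. We also answer a question of van der Put from 1974: the algebra of bounded analytic functions on the disk has a maximal ideal that is stable under differentiation.

## 1. Introduction

Throughout, $K$ is algebraically closed and complete for a nontrivial non-archimedean absolute value. Its characteristic is arbitrary, and it need not be spherically complete. We write $K^\circ$ for the valuation ring, $\widetilde K$ for the residue field, $v=-\log|\cdot|$, and $\mathbb D=\{z\in K:|z|<1\}$. For a tuple $f=(f_1,\dots,f_n)$ of functions we put $|f|=\max_i|f_i|$. Rigid spaces are reduced, and "point" of a rigid space means $K$-point.

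Let $H^\infty(X)$ be the Banach algebra of bounded analytic functions on a rigid space $X$. Its Berkovich spectrum $\mathfrak M(X)$ is the compact space of multiplicative seminorms $\varphi\le\|\cdot\|$ with $\varphi(1)=1$, under pointwise convergence [Be]. Each $x\in X$ gives a seminorm $\delta_x(f)=|f(x)|$. We say that $X$ **has no corona** if the $\delta_x$ are dense in $\mathfrak M(X)$. Equivalently, every $\varphi\in\mathfrak M(X)$ has the form $\lim_{\mathcal U}\delta_x$ for an ultrafilter $\mathcal U$ on $X$.

### Previous results

Van der Put [P1] proved that $f_1,\dots,f_n\in H^\infty(\mathbb D)$ generate the unit ideal whenever $\inf|f|>0$. Bartenwerfer [Ba] extended this to polydisks. Over $\mathbb C$ such a Bézout theorem is equivalent to density. Over $K$ that argument only gives information about the kernels of seminorms, not about their values.

Escassut and Maïnetti [EM] formulated the conjecture that $\mathbb D$ is dense in $\mathfrak M(\mathbb D)$, as the counterpart of Carleson's corona theorem. To my knowledge, the best result so far is due to Escassut [E1, E2]: the closure of $\mathbb D$ contains every seminorm whose kernel is a maximal ideal. Araujo [A] showed that there are many seminorms with nonzero nonmaximal kernel, and that they are in general not determined by their kernels. He records the density problem as open.

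### New results

For an affinoid subdomain $X$ of an affinoid $X'$, write $X\Subset X'$ if some closed immersion of $X'$ into a closed unit polydisk carries $X$ into a polydisk of radius $<1$ about the origin.

A *standard set* is the complement in $\mathbb P^1$ of a finite nonempty family of disjoint open disks with radii in $|K^\times|$, called its holes. A *planar domain* is a union of standard sets $W_1\Subset W_2\Subset\cdots$. Every connected proper open subset of the Berkovich projective line gives a planar domain [BR, Chapter 7]. In particular, infinitely connected domains are allowed.

**Theorem A (corona theorem).** *Let $\Omega$ be a product of $d$ planar domains. Then $\Omega$ has no corona. Neither has any rigid space of pure dimension $d$ that admits a finite morphism to $\Omega$.*

The case $\Omega=\mathbb D$ is the conjecture. The theorem also covers all polydisks $\mathbb D^d$, and it has the following consequence.

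**Corollary.** *Let $Y$ be a closed analytic subspace of pure dimension in the closed unit polydisk of $K^b$, with arbitrary singularities. Then $Y\cap\mathbb D^b$ has no corona. In particular, no bounded polynomial polyhedron $\{z\in K^d:|p_1(z)|<1,\dots,|p_k(z)|<1\}$ has a corona.*

Theorem A rests on a division theorem whose bound does not depend on $N$.

**Theorem B (division).** *Let $\Omega$ be a product of $d$ planar domains, $N\ge1$ an integer, and $\varepsilon>0$. Let $h,f_1,\dots,f_n\in H^\infty(\Omega)$ satisfy $|f|\le1$ and $|h|\le|f|^{N+d}$ on $\Omega$. Then*
$$h=\sum_{|\alpha|=N}a_\alpha f^\alpha\qquad\text{with }a_\alpha\in H^\infty(\Omega),\quad\|a_\alpha\|\le1+\varepsilon .$$
*For $\Omega=\mathbb D^d$, no uniform bound holds if $N+d$ is replaced by a smaller real exponent.*

Some geometric hypothesis is needed in Theorem A.

**Theorem C.** *There are a connected Stein domain $\Omega\subset\mathbb D^2$ and $f_1,f_2\in H^\infty(\Omega)$ with $\inf|f|>0$ such that some point of $\mathfrak M(\Omega)$ annihilates both $f_1$ and $f_2$. Thus $\Omega$ has a corona.*

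Finally we apply Theorem A to $A=H^\infty(\mathbb D)$. Define the Hasse derivatives by $f(z+t)=\sum_j\partial_jf(z)t^j$, so that $\partial_1f=f'$. An ideal is *differential* if it is stable under every $\partial_j$. A set $S\subset\mathbb D$ is *regular* if
$$C(S):=\sup_{s\in S}\sum_{t\in S\setminus\{s\}}v(s-t)<\infty .$$

**Theorem D.**

1. *If $\varphi\in\mathfrak M(\mathbb D)$ lies in the closure of a regular set, then $\ker\varphi$ is maximal and is not stable under $f\mapsto f'$. For every other $\varphi$, the ideal $\ker\varphi$ is differential.*
2. *Every proper differential ideal of $A$ is contained in a maximal ideal of $A$ that is differential.*
3. *There is a $\varphi\in\mathfrak M(\mathbb D)$ whose kernel is nonzero, nonmaximal, and not the kernel of any other point.*

Part 2, applied to the zero ideal, answers van der Put's question [P1], repeated as Question 4 in [A]. With part 1, it shows that not every maximal ideal comes from a regular sequence. Part 1 answers Question 3 of [A] negatively, and part 3 answers Question 2 positively. The first sentence of part 1 is essentially due to van der Put. We do not address Question 1 of [A].

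Standard facts on affinoid algebras are taken from [BGR]. The other external inputs are stated below as (V), (R) and (HB).

## 2. Division on affinoids

Let $\mathcal O^<$ be the sheaf, for the rigid topology, of analytic functions $u$ with $|u(x)|<1$ at every point. By the maximum principle, its sections over an affinoid are the functions of sup norm $<1$.

> **(V)** If $X$ is a product of closed disks and closed annuli, then $H^i(X,\mathcal O^<)=0$ for all $i>0$.

This is contained in [P2, Theorem 3.15]. The polydisk case is also due to Bartenwerfer. See [KST, §1] and the introduction of [J] for restatements.

**Lemma 2.1.** *The same vanishing holds for every product of standard sets.*

*Proof.* Induct on the total number of holes. If every factor has at most two holes, use (V). Otherwise write the product as $Y\times W$, where $W$ has holes $D_1,\dots,D_k$ and $k\ge3$. Let $W'$ have holes $D_1,\dots,D_{k-1}$, and let $W''$ have holes $D_1,D_k$. Then $W'\cap W''=W$, and $W'\cup W''$ has the single hole $D_1$. For $i>0$, the outer terms of the Mayer–Vietoris sequence for $\mathcal O^<$,
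$$H^i(Y\times W')\oplus H^i(Y\times W'')\to H^i(Y\times W)\to H^{i+1}(Y\times(W'\cup W'')),$$
vanish by induction. ∎

We also use the Buchsbaum–Eisenbud resolution of a power of the ideal of variables ([BE]; see also [MMRS, §2.2]).

> **(R)** Let $R=\mathbb Z[T_1,\dots,T_{d+1}]$ and $N\ge1$. There is an exact sequence
> $$0\to R^{b_d}\xrightarrow{M_d(T)}\cdots\xrightarrow{M_1(T)}R^{b_0}\xrightarrow{M_0(T)}(T_1,\dots,T_{d+1})^N\to0,$$
> where $M_0$ is the row of monomials of degree $N$ and $M_1,\dots,M_d$ are matrices of linear forms.

The next proof adapts an argument for the algebraic Briançon–Skoda theorem, in the form given by Ma, McDonald, R.G. and Schwede [MMRS].

**Proposition 2.2.** *Let $X$ be a product of $d$ standard sets. Let $h,f_1,\dots,f_n\in\mathcal O(X)$ satisfy $0<|f|\le1$ and $|h|<|f|^{N+d}$ at every point. Then $h=\sum_{|\alpha|=N}a_\alpha f^\alpha$ with $a_\alpha\in\mathcal O^<(X)$.*

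*Proof.* The rational domains $U_i=\{|f_i|=|f|\}$ form an admissible covering of $X$.

*Step 1: reduction to $n=d+1$.* The functions $f_j/f_i$ define a morphism from the reduction $\widetilde U_i$ to $\mathbb P^{n-1}_{\widetilde K}$. Each $\widetilde U_i$ has dimension at most $d$, so all the images lie in a closed subset $Z$ of dimension at most $d$. Since $\widetilde K$ is infinite, there are $d+1$ linear forms with no common zero on $Z$. Lift them to forms $\lambda_1,\dots,\lambda_{d+1}$ over $K^\circ$, and put $g_l=\lambda_l(f)$.

Then $|g|=|f|$ on $X$. Monomials of degree $N$ in $g$ are $K^\circ$-linear combinations of monomials of degree $N$ in $f$. So we may replace $f$ by $g$ and assume $n=d+1$.

*Step 2: two complexes.* For $m\ge0$, let $\mathcal I_m$ be the sheaf of analytic functions $u$ with $|u|<|f|^m$ at every point. Then $\mathcal I_m\subset\mathcal I_0=\mathcal O^<$, and $\mathcal I_m=f_i^m\mathcal O^<$ on $U_i$. The matrices $M_j(f)$ give a commutative diagram whose vertical arrows are inclusions:
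$$
\begin{array}{ccccccccccc}
0\to&\mathcal I_0^{\,b_d}&\to&\mathcal I_1^{\,b_{d-1}}&\to\cdots\to&\mathcal I_d^{\,b_0}&\to&\mathcal I_{N+d}&\to0\\
&\downarrow&&\downarrow&&\downarrow&&\downarrow\\
0\to&(\mathcal O^<)^{b_d}&\to&(\mathcal O^<)^{b_{d-1}}&\to\cdots\to&(\mathcal O^<)^{b_0}&\to&\mathcal O^<&
\end{array}
$$
Here the exponents $b_j$ denote direct sums.

The upper row is exact. To see this, invert $T_i$ in (R) and take the part of degree zero. This gives a bounded exact complex of free $\mathbb Z[T_1/T_i,\dots,T_{d+1}/T_i]$-modules, with matrices $M_j(T/T_i)$. Such a complex is split exact. For an affinoid $V\subset U_i$, it therefore stays exact after tensoring with $\mathcal O^<(V)$, on which $T_j/T_i$ acts as $f_j/f_i$. Now multiply the term of rank $b_j$ by $f_i^{d-j}$, and the last term by $f_i^{N+d}$. This identifies the resulting complex with the sections of the upper row over $V$.

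*Step 3: cohomology.* Let $G$ and $E$ be the upper and lower rows with the terms $\mathcal I_{N+d}$ and $\mathcal O^<$ on the right removed, placed in degrees $-d,\dots,0$. By Step 2, the hypercohomology group $\mathbb H^0(X,G)$ maps isomorphically onto $\mathcal I_{N+d}(X)$, which contains $h$. By the diagram, $h$ lies in the image of $\mathbb H^0(X,E)\to\mathcal O^<(X)$.

By Lemma 2.1, $E$ is a bounded complex of acyclic sheaves. Hence $\mathbb H^0(X,E)$ is computed by global sections, and so it is a quotient of $\mathcal O^<(X)^{b_0}$. Thus $h\in M_0(f)\,\mathcal O^<(X)^{b_0}$, as required. ∎

## 3. Passing to the limit

Bounded sequences in $K$ need not have convergent subsequences. We replace Montel's theorem by a generalized limit, in the spirit of the passage from polynomials to bounded functions in [P1]. We need the following form of the Hahn–Banach theorem [R, Theorem 3.16], which does not require spherical completeness.

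> **(HB)** Let $V$ be a $K$-Banach space that is the closed span of a countable set, and let $\varepsilon>0$. A linear functional of norm $1$ on a subspace extends to $V$ with norm at most $1+\varepsilon$.

**Lemma 3.1.** *Let $\Omega$ be the union of affinoids $X_1\Subset X_2\Subset\cdots$. Let $u_k\in\mathcal O(X_k)^p$ satisfy $|u_k|\le C$ for all $k$, and let $\varepsilon>0$. There is $u\in\mathcal O(\Omega)^p$ such that*
$$|\lambda(u(x))|\le(1+\varepsilon)\limsup_k|\lambda(u_k(x))|\tag{1}$$
*for every $x\in\Omega$ and every affine function $\lambda:K^p\to K$. In particular, $|u|\le(1+\varepsilon)C$.*

*Proof.* Consider the Banach space $\ell^\infty/c_0$, whose norm is $\limsup|\cdot|$. For each $m$, let $t$ be the coordinates of a closed immersion witnessing $X_m\Subset X_{m+1}$. On a reduced affinoid the sup norm is equivalent to every residue norm [BGR, 6.2.4/1]. So for $k>m$ the components of $u_k$ can be written on $X_{m+1}$ as
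$$u_{k,i}=\sum_\nu c^{(m)}_{k,i,\nu}\,t^\nu,\qquad|c^{(m)}_{k,i,\nu}|\le C_m .$$

Let $c^{(m)}_{i,\nu}\in\ell^\infty/c_0$ be the class of $(c^{(m)}_{k,i,\nu})_k$. Let $V$ be the closed span of these countably many classes and the constant sequence $\mathbf 1$. By (HB) there is a linear map $\Lambda:V\to K$ with $\Lambda(\mathbf 1)=1$ and $\|\Lambda\|\le1+\varepsilon$.

For $x\in X_m$, the class of $(u_{k,i}(x))_k$ is the convergent sum $\sum_\nu c^{(m)}_{i,\nu}t(x)^\nu$, so it lies in $V$. Define the $i$-th component of $u(x)$ to be its image under $\Lambda$. This does not depend on $m$. On $X_m$ this component equals $\sum_\nu\Lambda(c^{(m)}_{i,\nu})t^\nu$, which is analytic. Finally, $\lambda(u(x))=\Lambda\big((\lambda(u_k(x)))_k\big)$, which gives (1). ∎

**Proof of Theorem B.** Exhaust $\Omega$ by products of standard sets $X_1\Subset X_2\Subset\cdots$. Choose $\theta\in K$ with $0<|\theta|<1$, and nonzero $c_k\in K^\circ$ tending to $0$. Apply Proposition 2.2 on $X_k$ to $\theta h$ and the tuple $(f_1,\dots,f_n,c_k)$. The terms involving $c_k$ have absolute value at most $|c_k|$. So there are $a_{k,\alpha}\in\mathcal O^<(X_k)$ with
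$$\Big|\theta h-\sum_{|\alpha|=N}a_{k,\alpha}f^\alpha\Big|\le|c_k|\quad\text{on }X_k .$$

Apply Lemma 3.1 with $\varepsilon/2$. At each $x$, use the affine function $\lambda(y)=\theta h(x)-\sum y_\alpha f(x)^\alpha$. We get $\theta h=\sum a_\alpha f^\alpha$ with $\|a_\alpha\|\le1+\varepsilon/2$. Dividing by $\theta$, with $|\theta|$ chosen close to $1$, proves the first assertion.

For optimality, take $0<|c|<1$ and a large integer $m$, and put
$$f=(z_1^m,\dots,z_d^m,c^m),\qquad h=(z_1\cdots z_d)^{m-1}c^{mN-1}.$$
Then $|h|\le|f|^{N+d-(d+1)/m}$ on $\mathbb D^d$. Comparing coefficients of $(z_1\cdots z_d)^{m-1}$ in $h=\sum a_\alpha f^\alpha$ gives $\|a_{(0,\dots,0,N)}\|\ge|c|^{-1}$. This is unbounded as $c\to0$. ∎

## 4. The corona theorem

We first reduce density to an inequality.

**Lemma 4.1.** *Suppose that $\varphi\in\mathfrak M(X)$ has the following property:*

$(*)$ *whenever $h,f_1,\dots,f_n\in H^\infty(X)$, $f_1$ is a nonzero constant, and $|h|\le|f|$ on $X$, we have $\varphi(h)\le\max_i\varphi(f_i)$.*

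*Then $\varphi$ lies in the closure of $X$.*

*Proof.* Suppose not. Then there are $g_1,\dots,g_m\in H^\infty(X)$ and $\varepsilon>0$ such that, with $t_j=\varphi(g_j)$, no point $x$ satisfies
$$\big||g_j(x)|-t_j\big|<\varepsilon\quad\text{for all }j.\tag{2}$$
Let $h$ be the product of those $g_j$ with $t_j>0$, an empty product being $1$. Then $\varphi(h)>0$.

Choose real numbers $s_j>t_j$, and $b\in K^\times$ with $|b|<\varphi(h)$. Suppose that $|g_j(x)|\le s_j$ for all $j$ and that $|h(x)|>|b|$. For each $j$ with $t_j>0$ we then have
$$|g_j(x)|>|b|\Big/\prod_{i\ne j,\ t_i>0}s_i .$$
If the $s_j$ are close enough to the $t_j$, and $|b|$ is close enough to $\varphi(h)$, these inequalities imply (2). Fix such a choice. Then every $x$ satisfies either $|h(x)|\le|b|$, or $|g_j(x)|>s_j$ for some $j$.

Choose $c_j\in K$ with $t_j<|c_j|<s_j$. Since $h$ is bounded, for all large $N$ we have
$$|h|\le\max\big(|b|,\ |g_1/c_1|^N,\dots,|g_m/c_m|^N\big)\quad\text{on }X.$$
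By $(*)$, $\varphi(h)\le\max\big(|b|,\max_j(t_j/|c_j|)^N\big)$. Letting $N\to\infty$ gives $\varphi(h)\le|b|$, a contradiction. ∎

**Proof of Theorem A.** In both cases we verify $(*)$.

*Products of planar domains.* Let $\varphi\in\mathfrak M(\Omega)$ and $|h|\le|f|$. After scaling, $|f|\le1$. Theorem B, applied to $h^{N+d}$ with $\varepsilon=1$, gives
$$\varphi(h)^{N+d}\le2\,\big(\max_i\varphi(f_i)\big)^N\qquad\text{for all }N\ge1.$$
Taking $N$-th roots and letting $N\to\infty$ proves $(*)$. So $\Omega$ has no corona.

*Finite covers.* Let $\pi:X\to\Omega$ be finite, with $X$ of pure dimension $d$. Let $\varphi\in\mathfrak M(X)$, and let $h,f$ be as in $(*)$. For a polynomial $Q$ over $H^\infty(X)$, let $|Q|_\varphi$ be the largest value of $\varphi$ on its coefficients. This is multiplicative, by Gauss's lemma. Put
$$L=T_0h+T_1f_1+\dots+T_nf_n .$$

Outside a nowhere dense analytic subset $\Sigma\subset\Omega$, the sheaf $\pi_*\mathcal O_X$ is locally free of constant rank $m$. Let $\chi(Z)$ be the characteristic polynomial of multiplication by $L$. At a point $y\notin\Sigma$ it equals $\prod_{j=1}^m(Z-L(x_j))$, where $x_1,\dots,x_m$ is the fibre over $y$, counted with multiplicities.

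The coefficients of $\chi$, as a polynomial in $Z,T_0,\dots,T_n$, are meromorphic on $\Omega$ and integral over $\mathcal O_\Omega$. They are therefore analytic, because $\Omega$ is normal. They are bounded, by the product formula. Also $\chi(L)=0$, since this holds outside $\pi^{-1}(\Sigma)$, which is nowhere dense by pure dimensionality. Hence the polynomial $P=(-1)^m\chi(0)\in H^\infty(\Omega)[T]$ factors as
$$P=LQ,\qquad Q\in H^\infty(X)[T].$$

Let a superscript $0$ denote the substitution $T_0=0$. For $y\notin\Sigma$, the Gauss norms of $P(y)$ and $P^0(y)$ both equal $\prod_j|f(x_j)|$, because $|h|\le|f|$. By continuity they agree at every $y\in\Omega$. Since $\Omega$ has no corona, it follows that $|P|_\varphi=|P^0|_\varphi$. This number is positive, because the coefficient of $T_1^m$ is the nonzero constant $f_1^m$. Thus $|Q|_\varphi>0$, and
$$|L|_\varphi|Q|_\varphi=|L^0|_\varphi|Q^0|_\varphi\le|L^0|_\varphi|Q|_\varphi .$$
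So $|L|_\varphi\le|L^0|_\varphi$, which is $(*)$. ∎

**Proof of the Corollary.** A *residue class* of $Y$ is a fibre of the reduction map $Y\to\widetilde Y$. A finite union of residue classes is their disjoint union as a rigid space. Finite morphisms of affinoids induce finite morphisms of reductions [BGR, 6.3.5/1]. In particular, $Y\cap\mathbb D^b$ is a finite union of residue classes.

By Noether normalization there is a finite morphism $\pi$ from $Y$ to the closed unit polydisk of dimension $d=\dim Y$. The preimage of a residue class of that polydisk is a finite union of residue classes of $Y$. So each residue class of $Y$ is finite over a translate of $\mathbb D^d$. Hence $Y\cap\mathbb D^b$ admits a finite morphism to $\mathbb D^d$, and Theorem A applies.

For a bounded polynomial polyhedron, rescale so that it lies in $\mathbb D^d$. Then take for $Y$ the part of the graph of $(p_1,\dots,p_k)$ inside the closed unit polydisk. ∎

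## 5. A Stein domain with a corona

**Proof of Theorem C.** We adapt Sibony's complex construction [S]. Choose $b_j\in\mathbb D$ with $0<|b_1|<|b_2|<\cdots\to1$. Choose positive integers $n_j$, of absolute value $1$ in $K$, such that $|b_j|^{n_j}\to0$. Put
$$\Theta(z)=\prod_{j\ge1}\big|1-(z/b_j)^{n_j}\big|^{1/(2^jn_j)},\qquad\Omega=\{(z,w)\in\mathbb D^2:|w|\,\Theta(z)<|b_1|\}.$$

On a disk $|z|\le r<1$ almost all factors of $\Theta$ equal $1$, so a power of $\Theta$ is the absolute value of a polynomial there. Take $r_k\in|K^\times|$ increasing strictly to $1$. The sets
$$X_k=\{|z|\le r_k,\ |w|\le r_k,\ |w|\Theta(z)\le r_k|b_1|\}$$
are Weierstrass domains that exhaust $\Omega$, and $X_k\Subset X_{k+1}$. So $\Omega$ is Stein. It is connected, being a union of vertical disks that meet $\mathbb D\times\{0\}$.

Since $\Theta\le|b_1|^{-1}$, the domain contains $\mathbb D\times\{|w|<|b_1|^2\}$. On this set, any $F\in H^\infty(\Omega)$ expands as $\sum_ka_k(z)w^k$, with $a_k=\sum_l a_{k,l}z^l\in H^\infty(\mathbb D)$.

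If $\zeta^{n_j}=1$, then $\Omega$ contains $\{\zeta b_j\}\times\mathbb D$. Hence $|a_k(\zeta b_j)|\le\|F\|$. For $l<n_j$ we have
$$\frac1{n_j}\sum_{\zeta^{n_j}=1}\zeta^{-l}a_k(\zeta b_j)=\sum_{q\ge0}a_{k,l+qn_j}\,b_j^{\,l+qn_j}.$$
It follows that $|a_{k,l}||b_j|^l\le\max(\|F\|,\|a_k\||b_j|^{n_j})$. Letting $j\to\infty$ gives $|a_{k,l}|\le\|F\|$.

So Taylor expansion at the origin is a contractive homomorphism $H^\infty(\Omega)\to H^\infty(\mathbb D^2)$. Fix $w_0$ with $|b_1|<|w_0|<1$. Evaluating the Taylor series at $(0,w_0)$ gives a point of $\mathfrak M(\Omega)$ that annihilates $z$ and $w-w_0$. On the other hand, $\Theta(z)=1$ when $|z|<|b_1|$. Therefore $\max(|z|,|w-w_0|)\ge|b_1|$ on $\Omega$. ∎

## 6. Differential ideals and van der Put's question

We use three elementary facts about $f\in A=H^\infty(\mathbb D)$.

* **(F1)** We have $\|\partial_jf\|\le\|f\|$. For $w\in\mathbb D$ and $r<1$, we have $\sup_{|z-w|\le r}|f(z)|=\max_j|\partial_jf(w)|r^j$.
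* **(F2)** If a monic polynomial $p$ with all its roots in $\mathbb D$ divides $f$, then $|f|\le\|f\|\,|p|$. In particular, $|f(z)-f(w)|\le\|f\||z-w|$.
* **(F3)** If $f$ has no zero in a disk, then $|f|$ is constant there. If $f\neq0$, it has finitely many zeros in each disk of radius $<1$.

A regular set $S$ is countable and meets each disk of radius $<1$ in a finite set. Write it as an increasing union of finite sets $S^{(k)}$. For $s\in S^{(k)}$, the Lagrange polynomial
$$L_{k,s}(z)=\prod_{t\in S^{(k)}\setminus\{s\}}\frac{z-t}{s-t}$$
has norm at most $e^{C(S)}$.

Part 1 of Theorem D is an analogue of Hoffman's description of the nontrivial Gleason parts of the complex algebra $H^\infty$ [H].

**Proof of Theorem D(1).** Let $\varphi=\lim_{\mathcal U}\delta_s$, where $\mathcal U$ is an ultrafilter on a regular set $S$. Lagrange interpolation and Lemma 3.1 show that restriction $A\to\ell^\infty(S)$ is surjective. The ideal $\ker\varphi$ is the preimage of the maximal ideal $\{c:\lim_{\mathcal U}|c|=0\}$, so it is maximal.

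The polynomials $f_k=\sum_{s\in S^{(k)}}(z-s)L_{k,s}^2$ have norm at most $e^{2C(S)}$. They satisfy $f_k=0$ and $f_k'=1$ on $S^{(k)}$. By (F2),
$$|f_k(z)-(z-s)|\le e^{2C(S)}|z-s|^2\qquad(s\in S^{(k)}).$$
Lemma 3.1 gives $f\in A$ satisfying this estimate for all $s\in S$, with twice the constant. Thus $f=0$ and $f'=1$ on $S$. So $f\in\ker\varphi$ and $f'\notin\ker\varphi$.

Now let $\varphi$ be any point whose kernel is not differential. We must show that it lies in the closure of a regular set. Choose $f$, $j\ge1$ and $c>0$ with $\|f\|\le1$, $\varphi(f)=0$ and $\varphi(\partial_jf)>c$. By Theorem A, $\varphi=\lim_{\mathcal V}\delta_z$ for an ultrafilter $\mathcal V$ on $\mathbb D$.

Fix $r\in(0,1)$. For $\mathcal V$-almost all $z$ we have $|f(z)|<cr^j<|\partial_jf(z)|r^j$. By (F1) and (F3), $f$ has a zero within distance $r$ of each such $z$. Let $w(z)$ be a zero of $f$ nearest to $z$. Then $\lim_{\mathcal V}|z-w(z)|=0$. By (F2), $\varphi=\lim_{\mathcal V}\delta_{w(z)}$. Hence $\varphi$ lies in the closure of
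$$W=\{w:f(w)=0,\ |\partial_jf(w)|>c\}.$$

For $w\in W$, (F1) and (F2) give
$$c\,2^{-j}\le\sup_{|z-w|\le1/2}|f(z)|\le\prod_{w'\in W}\max\big(\tfrac12,|w-w'|\big).\tag{3}$$
So the number of points of $W$ in a closed disk of radius $1/2$ is uniformly bounded. Split $W$ into finitely many sets, each meeting every such disk at most once. By (3) these sets are regular, and $\varphi$ lies in the closure of one of them. ∎

For part 2 we need a weighted form of Lovász's graph partition argument.

**Lemma 6.1.** *For every $q\ge1$, a regular set $S$ can be partitioned into at most $q$ sets $S'$ with $C(S')\le C(S)/q$.*

*Proof.* If $S$ is finite, choose a $q$-colouring that minimizes the sum of $v(s-t)$ over monochromatic pairs. For each $s$, the sum of $v(s-t)$ over the other points $t$ of its own colour is at most $C(S)/q$. Otherwise recolouring $s$ would lower the total. The infinite case follows by compactness of $\{1,\dots,q\}^S$. ∎

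**Proof of Theorem D(2).** By Zorn's lemma, the given ideal lies in an ideal $P$ that is maximal among proper differential ideals. Let $M\supset P$ be a maximal ideal of $A$. We show that $M$ is differential. Suppose it is not.

The Berkovich spectrum of $A/M$ is nonempty [Be, Theorem 1.2.1], so $M=\ker\varphi$ for some $\varphi$. By part 1, $\varphi=\lim_{\mathcal U}\delta_s$ for an ultrafilter $\mathcal U$ on a regular set $S$. We shall enlarge $P$ using a function that equals $1$ on $S$ and has zeros of high order near $S$.

*Step 1: choosing the zeros.* For each $m\ge1$, Lemma 6.1 gives $S_m\in\mathcal U$ with $C(S_m)\le2^{-m}$. Choose $\rho_m\in v(K^\times)$ with $0<\rho_m\le2^{-m}$.

For $s\in S_m$, the disk $\{v(z-s)\ge\rho_m\}$ has infinitely many residue classes and contains only finitely many points of $S$. Choose $w_{m,s}$ in a residue class that misses $S$. Then
$$v(w_{m,s}-t)=\min\big(\rho_m,v(s-t)\big)\qquad\text{for all }t\in S .$$

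Fix $t\in S$, and let $s_0$ be a point of $S_m$ nearest to $t$. For $s\in S_m\setminus\{s_0\}$, the ultrametric inequality gives $v(s-t)\le v(s-s_0)$. Therefore
$$\sum_{s\in S_m}v(w_{m,s}-t)\le\rho_m+C(S_m)\le2^{1-m}.\tag{4}$$

*Step 2: constructing the function.* Put
$$B_k(z)=\prod_{m\le k}\ \prod_{s\in S_m\cap S^{(k)}}(z-w_{m,s})^m,\qquad g_k=B_k\sum_{t\in S^{(k)}}\frac{L_{k,t}}{B_k(t)} .$$
By (4), $v(B_k(t))\le\sum_m m2^{1-m}=4$ for $t\in S$. Hence $\|g_k\|\le C:=e^{4+C(S)}$.

Moreover $g_k=1$ on $S^{(k)}$. By (F2), $|g_k(z)|\le C|z-w_{m,s}|^m$ whenever $m\le k$ and $s\in S_m\cap S^{(k)}$. Lemma 3.1 now gives $g\in A$ that equals $1$ on $S$ and vanishes to order at least $m$ at every $w_{m,s}$.

*Step 3: enlarging $P$.* Let $P'$ be the ideal generated by $P$ and all $\partial_jg$ with $j\ge0$. It is differential, by the Leibniz rule and the identity $\partial_i\partial_j=\binom{i+j}{i}\partial_{i+j}$. It strictly contains $P$, since $\varphi(g)=1$. By maximality of $P$ we must have $P'=A$. So for some $m$,
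$$1\in P+(\partial_0g,\dots,\partial_{m-1}g).\tag{5}$$

Consider $\psi=\lim_{\mathcal U}\delta_{w_{m,s}}$, the limit being over $s\in S_m$. It annihilates $\partial_0g,\dots,\partial_{m-1}g$. It also annihilates every $f\in P$. Indeed, for every $J$, (F1) gives
$$|f(w_{m,s})|\le\max\Big(\max_{j<J}|\partial_jf(s)|,\ \|f\|e^{-J\rho_m}\Big).$$
Each $\partial_jf$ lies in $P\subset\ker\varphi$. So $\psi(f)\le\|f\|e^{-J\rho_m}$ for all $J$, and $\psi(f)=0$. By (5) we get $\psi(1)=0$, a contradiction. ∎

## 7. A seminorm determined by a nonmaximal kernel

**Proof of Theorem D(3).** Our example is one of the seminorms denoted $\zeta^{\mathbf k,0}_{\mathbf z,\mathfrak u}$ in [A]. Choose $b_n\in\mathbb D$ with $v(b_n)$ strictly decreasing and $v(b_n)<1/n!$. For $t\ge1$ put
$$\Delta_n(t)=\{z:v(z-b_n)\ge t/n\}\ \subset\ R_n=\{z:|z-b_n|<|b_n|\}.$$
Let $\|\cdot\|_{n,t}$ be the sup norm on $\Delta_n(t)$, which is multiplicative. Fix a nonprincipal ultrafilter $\mathcal U$ on $\mathbb N$, and define
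$$\varphi_t=\lim_{\mathcal U}\|\cdot\|_{n,t},\qquad\varphi=\lim_{t\to\infty}\varphi_t=\inf_t\varphi_t\ \in\mathfrak M(\mathbb D).$$

*Step 1: gluing polynomials.* Let $p_n$ be monic of degree at most $n$, with all its roots in $R_n$. For a prime $\ell$ with $|\ell|=1$, put
$$F_\ell(z)=\prod_n\ \prod_{p_n(w)=0}\big(1-(z/w)^{\ell^n}\big),$$
with roots counted with multiplicity. The product converges uniformly on every disk of radius $<1$. A factor with $w\in R_n$ has absolute value

* at most $|b_n|^{-\ell^n}$ on $\mathbb D$;
* equal to $|z-w|/|b_n|$ on $R_n$;
* at least $1$ outside the disks $\zeta R_n$ with $\zeta^{\ell^n}=1$.

Since $\sum n\ell^nv(b_n)<\infty$, we have $F_\ell\in A$, and there is a constant $C_\ell$ with
$$|p_n|\le|F_\ell|\le C_\ell|p_n|\quad\text{on }R_n,\text{ for all }n.\tag{6}$$
Fix two distinct such primes $\ell,\ell'$. The only root of unity in $\widetilde K$ whose order is a power of both is $1$. Hence
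$$\max(|F_\ell|,|F_{\ell'}|)\ge1\quad\text{outside }\textstyle\bigcup_nR_n.\tag{7}$$

*Step 2: the kernel is nonmaximal and nonzero.* Take $p_n=z-b_n$. By (6), $\varphi(F_\ell)\ge1$, while $F_\ell(b_n)=0$ for all $n$. Since $\lim_{\mathcal U}\delta_{b_n}\le\varphi$, the kernel of $\lim_{\mathcal U}\delta_{b_n}$ strictly contains $\ker\varphi$. So $\ker\varphi$ is not maximal.

Next let $E\in\mathcal U$. Take $p_n=(z-b_n)^n$ for $n\in E$, and $p_n=1$ otherwise. Then $\varphi_t(F_\ell)\le C_\ell e^{-t}$, and similarly for $\ell'$. So $F_\ell$ and $F_{\ell'}$ are nonzero elements of $\ker\varphi$.

*Step 3: any $\psi$ with $\ker\psi=\ker\varphi$ satisfies $\psi\le\varphi$.* By Theorem A, $\psi=\lim_{\mathcal V}\delta_z$ for an ultrafilter $\mathcal V$ on $\mathbb D$. The last two functions of Step 2 tend to $0$ along $\mathcal V$. By (6) and (7),
$$\bigcup_{n\in E}\Delta_n(t)\in\mathcal V\qquad\text{for all }E\in\mathcal U\text{ and }t\ge1.\tag{8}$$
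Hence $\psi\le\varphi_t$ for every $t$, and so $\psi\le\varphi$.

*Step 4: equality.* Suppose that $\psi(g)<\varphi(g)$ for some $g\in A$. Choose $2\le t_1<t_2<\cdots\to\infty$ with
$$\varphi_{t_m/2}(g)<\exp(2^{-m})\,\varphi(g).$$
Let $q_{n,m}$ be the monic polynomial whose roots are the zeros of $g$ in $\Delta_n(t_m)$, with multiplicity. Put $\beta_{n,m}=t_m\deg(q_{n,m})/n$. Then
$$\|q_{n,m}\|_{n,t_m}=e^{-\beta_{n,m}},\qquad\|q_{n,m}\|_{n,t_m/2}=e^{-\beta_{n,m}/2}.$$
By (F3) applied to $g/q_{n,m}$,
$$|q_{n,m}|=e^{-\beta_{n,m}}\,\frac{|g|}{\|g\|_{n,t_m}}\quad\text{on }\Delta_n(t_m).\tag{9}$$

By multiplicativity, $\|g\|_{n,t_m}\le e^{-\beta_{n,m}/2}\|g\|_{n,t_m/2}$. So $\lim_{\mathcal U}\beta_{n,m}<2^{1-m}$, and the set
$$E_m=\{n\ge m:\beta_{n,m}\le2^{1-m}\}$$
belongs to $\mathcal U$. Put $p_n=\prod_{m:\,n\in E_m}q_{n,m}$. Its degree is at most $\sum_m2^{1-m}n/t_m\le n$. Let $F=F_\ell$ be the function given by Step 1.

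Fix $t\ge1$. A factor $q_{n,m}$ of $p_n$ with $t_m\ge t$ satisfies $\|q_{n,m}\|_{n,t}\ge\exp(-2^{1-m})$. For each of the finitely many $m$ with $t_m<t$, equation (9) gives
$$\lim_{\mathcal U}\|q_{n,m}\|_{n,t}\ge\exp(-2^{1-m})\,\frac{\varphi_t(g)}{\varphi_{t_m}(g)}\ge\exp(-3\cdot2^{-m}).$$
By (6), $\varphi_t(F)\ge e^{-3}$ for every $t$. Thus $\varphi(F)>0$.

On the other hand, for $z\in R_n$ write $n(z)=n$. By (8) and (9), for each $m$,
$$\lim_{\mathcal V}|q_{n(z),m}(z)|\le\psi(g)/\varphi(g)<1 .$$
For each $m$, the polynomial $q_{n(z),m}$ occurs in the product $p_{n(z)}$ for $\mathcal V$-almost all $z$. All the factors are bounded by $1$. So (6) gives $\psi(F)\le C_\ell\,(\psi(g)/\varphi(g))^k$ for every $k$. Thus $\psi(F)=0$, which contradicts $\ker\psi=\ker\varphi$. Hence $\psi=\varphi$. ∎
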